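\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vopenka}{Vop\v enka}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Localizations generated by a set of maps]{When is an equivariant localization generated by a set of maps?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 55U35; Secondary 55P60, 55P91}
\keywords{model category, localization, equivariant homotopy}

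\begin{abstract}
We consider diagrams of simplicial sets or topological spaces over a small category $D$, with the equivariant model structure. A fixed-pointwise localization other than the identity is generated by a set of maps if and only if $D$ is a groupoid. If $D$ is not a groupoid, no homological or cohomological localization is generated by a set either. We also prove a converse to the theorem of Casacuberta and Chorny on localizations in combinatorial model categories.
\end{abstract}

\maketitle

\section*{Introduction}

A localization replaces each object of a category by the closest object that treats certain maps as invertible. Abelianization, sheafification, Postnikov sections and Bousfield's homological localizations \cite{Bo} are all of this kind. In each case the maps to be inverted form a proper class, and yet a set of them determines the functor. We then say that the localization is \emph{generated by a set}.

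Dror Farjoun asked whether every homotopical localization of spaces is generated by a set. This follows from \Vopenka's principle \cite{CSS} and is in fact equivalent to it \cite{Pr}. See \cite{BCMR} for classes of bounded logical complexity, and \cite{CG} for the related problem of existence. Casacuberta and Chorny \cite{CC} extended the positive answer, under \Vopenka's principle, to combinatorial simplicial model categories; see also \cite{RT}.

Outside the combinatorial setting there are counterexamples that need no additional axiom. Chorny \cite[Theorem~2.4]{Ch2} considered the \emph{trivial} localization $X\mapsto\ast$ of $D$-diagrams of topological spaces with the equivariant model structure. He proved that it is not generated by a set if $D$ has a proper class of \emph{regular} orbits, that is, of orbits receiving a map from the terminal diagram. His proof covers neither simplicial sets nor categories without regular orbits \cite[Example~2.3]{Ch2}. The trivial localization is the extreme case of the fixed-pointwise localizations, for which the same question was left open in \cite[\S7]{Ch1}.

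Our main result, Theorem~\ref{main}, settles these questions for every $D$ and for both categories of spaces. Let $f$ be any map of spaces that is not a weak equivalence. Then \emph{the fixed-pointwise $f$-localization is generated by a set if and only if $D$ is a groupoid}. If $D$ is not a groupoid, then a localization generated by a set cannot even invert all the isomorphisms of a given homology or cohomology theory, or all the objectwise weak equivalences. We also find that the equivariant model category is cofibrantly generated only for groupoids, which answers the question on monoids in \cite[Question~4.2]{Ch0}.

We take from \cite{Ch2} the idea of cellularizing with respect to the sources and targets of a set $S$ of maps. The argument there goes on to take fibres over global points, and this is where regularity is needed. We take cofibres, and insert an arbitrary space as a parameter. It turns out that for all orbits $T$ outside a set of homotopy types, \emph{every} nonempty space is a homotopy retract of the $T$-fixed points of an $S$-local diagram.

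One may then hope for a general converse to the theorem of Casacuberta and Chorny: a homotopy theory whose objects are small and whose localizations are all generated by sets should have a combinatorial model. Theorem~\ref{converse} proves this for homotopy theories generated by orbits, for stable ones, and for accessible model categories in which cofibres detect equivalences. It also proves it with no such hypothesis when localizations of the category of arrows are used instead. The stable case is elementary and close to known results on triangulated categories without a set of generators \cite[E.3]{Ne}, \cite{St}. The unrestricted statement is false under \Vopenka's principle (Theorem~\ref{counter}). We do not know whether it holds for all accessible model categories.

\subsection*{Organization of the paper}
Let $\cS$ be the category of simplicial sets or of compactly generated spaces; in the latter, colimits are computed on underlying sets. Write $\hom$ for the simplicial function complex of $\cS^D$. The \emph{orbits} are the diagrams $T$ whose colimit is a point. The \emph{equivariant} model structure \cite{Fa,Ch1} is the simplicial model structure whose weak equivalences and fibrations are detected by the functors $\hom(T,-)$. Orbits are cofibrant, and every diagram is weakly equivalent to a cell complex built from maps $T\otimes\partial\Delta^n\to T\otimes\Delta^n$.

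Our assertions about localizations depend only on the $\infty$-category underlying a model category, and we use that language \cite{HTT,Ci}. Throughout, $\cC$ is a locally small $\infty$-category with small limits and colimits. Its mapping spaces are written $\map$, and $X\otimes K$ is the tensor of an object with a space. In a model category, the colimits and retracts of $\cC$ are thus homotopy colimits and homotopy retracts. Recall that $\cC$ is presentable if and only if it underlies a combinatorial simplicial model category \cite[A.3.7.6]{HTT}. No large cardinal axiom is assumed unless it is mentioned.

Section~\ref{sec:construction} constructs local objects with prescribed fixed points and characterizes the localizations generated by a set. Section~\ref{sec:diagrams} proves the main result. Section~\ref{sec:converse} contains the converse theorem and the counterexample.

\section{Construction of local objects with prescribed fixed points}\label{sec:construction}

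\subsection{Preliminaries on local and colocal objects}
Let $F$ be a class of maps in $\cC$. An object $Z$ is \emph{$F$-local} if $\map(-,Z)$ inverts the maps of $F$. An \emph{$F$-equivalence} is a map inverted by $\map(-,Z)$ for all $F$-local $Z$. The class $F$ is \emph{generated by a set} $S$ if $F$ and $S$ have the same local objects; in that case $F$ consists of $S$-equivalences. A \emph{localization} is a reflection onto a full subcategory. It is generated by $S$ if this subcategory is that of the $S$-local objects.

We use the theorem of Casacuberta and Chorny in the following form \cite[Lemma~1.3]{CC}: \emph{under \Vopenka's principle, every class of maps, and hence every localization, in a presentable $\infty$-category is generated by a set}.

\begin{definition}
Let $A$ be a set of objects. A map is an \emph{$A$-colocal equivalence} if $\map(a,-)$ inverts it for all $a\in A$. An object $X$ is \emph{$A$-colocal} if $\map(X,-)$ inverts all such maps, and \emph{$A$-trivial} if $X\to\ast$ is such a map. The set $A$ \emph{detects equivalences} if every $A$-colocal equivalence is an equivalence.
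\end{definition}

\begin{remark}\label{basic}
The $A$-colocal objects are closed under colimits and retracts, and an $A$-colocal equivalence between them is an equivalence. Suppose that the maps of $S$ have $A$-colocal sources and targets. For an $A$-colocal equivalence $X\to Y$, the object $X$ is then $S$-local if and only if $Y$ is. In particular, $A$-trivial objects are $S$-local.
\end{remark}

We say that $\cC$ \emph{has small objects} if each object $X$ is $\lambda$-compact for some regular cardinal $\lambda$ depending on $X$. This means that $\map(X,-)$ preserves $\lambda$-filtered colimits. Cellularization is then available in its standard form.

\begin{proposition}\label{cw}
Suppose that $\cC$ has small objects.
\begin{enumerate}
\item For a set $A$ of objects, the full subcategory $\cC_A$ of $A$-colocal objects is the closure of $A$ under colimits, and it is presentable. Its inclusion has a right adjoint $CW_A$, and the counit $CW_AX\to X$ is an $A$-colocal equivalence.
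\item $\cC$ is presentable if and only if some set of objects detects equivalences.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\lambda$ so that the objects of $A$ are $\lambda$-compact. The closure $\bar A$ of $A$ under $\lambda$-small colimits is essentially small and consists of $\lambda$-compact objects. The $\infty$-category $\mathrm{Ind}_\lambda(\bar A)$ is presentable, and its canonical functor to $\cC$ is fully faithful and has a right adjoint \cite[5.5.1.1, 5.3.5.11, 5.3.5.13]{HTT}. By full faithfulness the counit is an $A$-colocal equivalence. The objects in the image lie in the closure of $A$ under colimits, so they are $A$-colocal. Conversely, the counit at an $A$-colocal object is an equivalence by Remark~\ref{basic}. This proves (1).

If $A$ detects equivalences, then every counit is an equivalence and $\cC=\cC_A$. Conversely, a set that generates $\cC$ under colimits detects equivalences.
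\end{proof}

The next definition is a version of the axioms of Dwyer and Kan \cite{DK} that allows a proper class.

\begin{definition}
A class $\cO$ of objects is a \emph{class of orbits} for $\cC$ if
\begin{itemize}
\item[(O1)] $\map(T,-)$ preserves small colimits for every $T\in\cO$;
\item[(O2)] every object lies in the closure under colimits of some set $A\subset\cO$.
\end{itemize}
\end{definition}

In this situation $\cC$ has small objects, since a $\lambda$-small colimit of $\lambda$-compact objects is $\lambda$-compact. By (O2), the orbits jointly detect equivalences, and for any set of objects there is a set $A\subset\cO$ such that all of them are $A$-colocal.

\subsection{Construction of $N_A(T,K)$}
Let $\cO$ be a class of orbits for $\cC$ and let $A\subset\cO$ be a set. Call an orbit \emph{$A$-generic} if it is not a retract of a member of $A$. A retract of $a$ is determined up to equivalence by an idempotent of $\pi_0\map(a,a)$. So the orbits that are not $A$-generic have only a set of homotopy types.

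For an orbit $T$ and a space $K$, define $N_A(T,K)$ to be the pushout of
\[
\ast\longleftarrow CW_AT\otimes K\longrightarrow T\otimes K .
\]

\begin{proposition}\label{null}
The object $N=N_A(T,K)$ is $A$-trivial. If $T$ is $A$-generic, then $K_+=K\sqcup\ast$ is a retract of $\map(T,N)$.
\end{proposition}

\begin{proof}
Put $C=CW_AT$. By (O1), for every orbit $U$ the space $\map(U,N)$ is the homotopy pushout of
\[
\ast\longleftarrow \map(U,C)\times K\longrightarrow \map(U,T)\times K .
\]
For $U\in A$ the right-hand map is an equivalence, so the pushout is contractible.

Now take $U=T$. Consider the objects $X$ such that every map $T\to X$ factors through a member of $A$. They include the members of $A$. They are closed under colimits, because by (O1) a map from $T$ to a colimit factors through one of its terms. Hence $C$ is among them.

Let $H$ be the component of the identity in $\map(T,T)$. If $T$ is $A$-generic, it follows that the image of $\map(T,C)$ misses $H$. The pushout is then a disjoint union $(H\times K)\sqcup R$, where $R$ contains the image of $\ast$. Projecting $H\times K$ to $K$ and collapsing $R$ gives the retraction.
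\end{proof}

\begin{theorem}\label{generic}
Let $S$ be a set of maps with $A$-colocal sources and targets, and let $T$ be an $A$-generic orbit.
\begin{enumerate}
\item Every nonempty space is a retract of $\map(T,N)$ for some $A$-trivial, $S$-local object $N$.
\item If $f$ is a map of spaces and $T\otimes f$ is an $S$-equivalence, then $f$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
A nonempty space $K$ is a retract of $K_+$, so (1) follows from Proposition~\ref{null} and Remark~\ref{basic}.

Let $f\colon P\to Q$ be as in (2). By adjunction, $\map(T,N)$ is $f$-local for every $S$-local $N$. By (1), every nonempty space is $f$-local. If $P$ is nonempty, then $P$ and $Q$ are both $f$-local, so $f$ is an equivalence. If $P$ is empty, then $\map(Q,S^0)$ is contractible, so $Q$ is empty too.
\end{proof}

The restriction on $T$ cannot be weakened. For $S=\{\emptyset\to a\mid a\in A\}$ and an orbit $T$ that is not $A$-generic, every map $T\otimes f$ is an $S$-equivalence.

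\subsection{Recognition of localizations generated by a set}
The only property of $S$ used above is the one in Remark~\ref{basic}. Under \Vopenka's principle, there is no other obstruction to generation by a set.

\begin{proposition}\label{criterion}
Suppose that $\cC$ has small objects. A localization $L$ of $\cC$ is generated by a set if and only if
\begin{enumerate}
\item there is a set $A$ such that, for every $A$-colocal equivalence $X\to Y$, the object $X$ is $L$-local exactly when $Y$ is; and
\item the $L$-local objects are closed under $\lambda$-filtered colimits for some regular $\lambda$.
\end{enumerate}
Under \Vopenka's principle, condition \textup{(1)} alone suffices.
\end{proposition}

\begin{proof}
If $S$ generates $L$, let $A$ consist of the sources and targets of its maps, and choose $\lambda$ so that these are $\lambda$-compact. Both conditions follow.

Assume (1). For $X\in\cC_A$, the unit $X\to LX$ lifts to $CW_ALX$, which is $L$-local. The lift therefore extends to a map $LX\to CW_ALX$, and this is a section of the counit. Hence $LX\in\cC_A$, and $L$ restricts to a localization of the presentable $\infty$-category $\cC_A$.

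If (2) holds, the restriction is accessible, so it is generated by a set $S$ of maps of $\cC_A$ \cite[5.5.1.2, 5.5.4.2]{HTT}. Under \Vopenka's principle such a set exists by \cite{CC}. Now any $X\in\cC$ is $L$-local if and only if $CW_AX$ is $L$-local, that is, $S$-local. By Remark~\ref{basic}, this holds if and only if $X$ is $S$-local.
\end{proof}

\section{Application: Localizations of diagrams of spaces}\label{sec:diagrams}

We now take for $\cC$ the $\infty$-category underlying $\cS^D$. A \emph{homology theory} will mean a homotopy invariant functor from diagrams to graded abelian groups with Mayer--Vietoris sequences for homotopy pushouts. Cohomology theories are defined dually.

\begin{definition}
Let $f$ be a map of spaces. The \emph{fixed-pointwise $f$-localization} is the localization with respect to the class of maps $T\otimes f$, where $T$ runs through all orbits. It is constructed in \cite[\S7]{Ch1}. Its local objects are the diagrams $X$ for which all the spaces $\map(T,X)$ are $f$-local.
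\end{definition}

\begin{example}
The map $\emptyset\to\ast$ gives the trivial localization $X\mapsto\ast$. The map $S^{n+1}\to\ast$ gives the $n$-th equivariant Postnikov section.
\end{example}

\begin{theorem}\label{main}
Let $D$ be a small category, and let $\cS$ be either category of spaces.

\textup{(i)} Suppose that $D$ is not a groupoid, and let $S$ be any set of maps in $\cS^D$. Then each of the following classes contains a map that is not an $S$-equivalence:
\begin{itemize}
\item[(a)] the maps $T\otimes f$, where $T$ runs through the orbits and $f$ is any given map of spaces that is not a weak equivalence;
\item[(b)] the maps inducing isomorphisms in any given homology or cohomology theory;
\item[(c)] the maps inverted by $\map(-,Z)$ for all $Z$ in any given set of diagrams;
\item[(d)] the $B$-colocal equivalences for any given set $B$ of diagrams, for instance the objectwise weak equivalences.
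\end{itemize}
Thus none of these classes is generated by a set. Moreover, the $S$-local diagrams do not form a presentable $\infty$-category, and $\cS^D$ is not cofibrantly generated.

\textup{(ii)} Suppose that $D$ is a groupoid. Then $\cS^D$ is cofibrantly generated, and every fixed-pointwise localization is generated by a set. Under \Vopenka's principle, so is every class of maps in $\cS^D$.

In particular, a set $S$ with $L_SX\simeq\ast$ for all $X$ exists if and only if $D$ is a groupoid.
\end{theorem}

The first lemma is essentially contained in \cite{Fa} and \cite[\S1]{Ch1}. We prove it in the form that we need.

\begin{lemma}\label{orbits}
The orbits of $\cS^D$ satisfy \textup{(O1)} and \textup{(O2)}.
\end{lemma}

\begin{proof}
A cell complex involves only a set of orbits, and the colimits that build it are homotopy colimits. This gives (O2).

The functor $\hom(T,-)$ preserves all weak equivalences, so it computes $\map(T,-)$ on all diagrams. For (O1) it suffices to show that it preserves coproducts and homotopy pushouts \cite[4.4.2.7]{HTT}. Since $\colim_D(T\otimes\Delta^n)=\Delta^n$, a map from $T\otimes\Delta^n$ to a constant diagram is just an $n$-simplex of its value. Applying this to the projection of $\coprod_{i\in I}X_i$ onto the discrete space $I$ shows that coproducts are preserved.

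The homotopy pushout of cofibrant diagrams $Y\leftarrow X\to Z$ is the union $W=M_Y\cup_XM_Z$ of two mapping cylinders. It has a projection $p$ to a constant diagram $J$, the union of two intervals with a common endpoint. The preimages of the intervals are $M_Y$ and $M_Z$.

In the simplicial case, each simplex of $J$ lies in one of the intervals. So $\hom(T,W)$ is the union of $\hom(T,M_Y)$ and $\hom(T,M_Z)$, which intersect in $\hom(T,X)$. This union is a homotopy pushout.

In the topological case, cover $J=[-1,1]$ by $U=[-1,\frac12)$ and $V=(-\frac12,1]$. The space of maps $T\to W$ projects continuously to $J$, and it is the homotopy pushout of the open preimages of $U$ and $V$ along their intersection. These three open sets have singular complexes $\hom(T,p^{-1}U)$, $\hom(T,p^{-1}V)$ and $\hom(T,p^{-1}(U\cap V))$. The three diagrams appearing here deformation retract onto $M_Y$, $M_Z$ and $X$, which finishes the proof.
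\end{proof}

\begin{lemma}\label{count}
If $D$ is a groupoid, its orbits form a set up to isomorphism. Otherwise they have a proper class of weak homotopy types.
\end{lemma}

\begin{proof}
Over a groupoid, a diagram of sets with a one-point colimit is generated by any of its elements. So it has no more elements than $D$ has morphisms. This bounds the number of points, or of $n$-simplices, of an orbit, and proves the first assertion.

A category in which every morphism has a left inverse is a groupoid. So in the other case we can choose $u\colon d\to e$ with no left inverse. Let $P=D(d,-)$, regarded as a diagram of discrete spaces; it is an orbit. Let $Q\subset P$ be the subdiagram of morphisms of the form $vu$. Then $u\in Q(e)$ and $\id_d\notin Q(d)$.

For a cardinal $\lambda>0$, let $T_\lambda$ be the union of $\lambda$ copies of $P$ glued along $Q$. Each copy has a one-point colimit and all copies share the element $u$, so $T_\lambda$ is an orbit. The space $\hom(P,T_\lambda)=T_\lambda(d)$ is discrete and contains $\lambda$ distinct copies of $\id_d$. As $P$ is an orbit, the number of components of this space is an invariant of the weak homotopy type of $T_\lambda$.
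\end{proof}

\begin{lemma}\label{acyclic}
For every set $\mathcal Y$ of spaces there is a noncontractible space $K$ such that $\Sigma K$ is contractible and every $Y\in\mathcal Y$ is local with respect to $K\to\ast$.
\end{lemma}

\begin{proof}
The argument is standard. Every group embeds in an algebraically closed group \cite{Sc}, and nontrivial algebraically closed groups are simple \cite{Neu} and acyclic \cite{BDH}. Choose such a group $G$ of cardinality greater than that of every $\pi_1(Y,y)$, and put $K=BG$. Then $\Sigma K$ is contractible.

A pointed map $K\to(Y,y)$ is trivial on fundamental groups, so it lifts to the universal cover. As $K$ is acyclic, the lift is null by obstruction theory. Thus $\map_\ast(K,Y)$ is connected, and its loop space $\map_\ast(\Sigma K,Y)$ is contractible. All the fibres of the evaluation $\map(K,Y)\to Y$ are therefore contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
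(i) By Lemma~\ref{orbits} there is a set $A$ of orbits for which the sources and targets of $S$ are $A$-colocal. In case (d) we choose $A$ so that the members of $B$ are $A$-colocal as well. By Lemma~\ref{count} there is an $A$-generic orbit $T$.

Case (a) is Theorem~\ref{generic}(2).

For (b), take any $K$ as in Lemma~\ref{acyclic}. The homotopy pushout of $T\leftarrow T\otimes K\to T$ is $T\otimes\Sigma K\simeq T$. The Mayer--Vietoris sequence then shows that $T\otimes K\to T$ induces an isomorphism in every homology or cohomology theory. By Theorem~\ref{generic}(2), this map is not an $S$-equivalence.

For (c), apply Lemma~\ref{acyclic} to the spaces $\map(T,Z)$. By adjunction each $\map(-,Z)$ inverts $T\otimes K\to T$, which again is not an $S$-equivalence.

For (d), Theorem~\ref{generic}(1) gives an $A$-trivial, $S$-local diagram $N$ with $\map(T,N)$ disconnected. The map $N\to\ast$ is a $B$-colocal equivalence between $S$-local diagrams. It is not a weak equivalence, so it is not an $S$-equivalence. The objectwise weak equivalences are obtained by letting $B$ consist of the diagrams $D(d,-)$.

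The argument for (d) also shows that no set $B$ detects equivalences between $S$-local diagrams. Hence these do not form a presentable $\infty$-category. Finally, $\cS^D$ is not cofibrantly generated when there is a proper class of orbits \cite[Proposition~3.1]{Ch0}.

(ii) By Lemma~\ref{count} the orbits form a set up to isomorphism. The same is then true of the generating cofibrations and trivial cofibrations \cite[\S3]{Ch1}, and of the maps $T\otimes f$. By Proposition~\ref{cw}(2) the underlying $\infty$-category is presentable, so \cite{CC} gives the assertion under \Vopenka's principle.
\end{proof}

\section{Application: A converse to the theorem of Casacuberta and Chorny}\label{sec:converse}

Write $\cC^{\to}$ for the $\infty$-category of arrows of $\cC$. Its \emph{target localization} sends $X\to Y$ to $\id_Y$, and the local objects are the equivalences.

A model category is \emph{accessible} if it is locally presentable and its two factorizations can be given by accessible functors \cite{Ro}. It need not be cofibrantly generated. By Lemma~\ref{accessible} below, its underlying $\infty$-category has small objects.

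\begin{definition}
The \emph{cofibre} of $f\colon X\to Y$ is the pushout of $\ast\leftarrow X\to Y$. The \emph{diagonal} of $f$ is $\delta f\colon X\to X\times_YX$. We say that \emph{cofibres detect equivalences} in $\cC$ if $f$ is an equivalence whenever $f,\delta f,\delta^2f,\dots$ all have terminal cofibres.
\end{definition}

\begin{example}
A map of spaces with contractible cofibre is surjective on $\pi_0$. If a map and all its iterated diagonals are surjective on $\pi_0$, it is an equivalence. So cofibres detect equivalences of spaces. They also do so whenever $\cC$ has a jointly conservative family of functors to spaces that preserve finite limits and pushouts.
\end{example}

\begin{theorem}\label{converse}
Suppose that $\cC$ has small objects. Then the following are equivalent:
\begin{enumerate}
\item $\cC$ is presentable;
\item the target localization of $\cC^\to$ is generated by a set.
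\end{enumerate}
Suppose in addition that $\cC$ has a class of orbits, or is stable, or underlies an accessible model category and has cofibres that detect equivalences. Then these conditions are also equivalent to:
\begin{enumerate}
\item[(3)] the trivial localization of $\cC$ is generated by a set.
\end{enumerate}
Under \Vopenka's principle, therefore, $\cC$ is presentable if and only if all localizations of $\cC^\to$ are generated by sets. Under the additional hypothesis, $\cC^\to$ may be replaced here by $\cC$.
\end{theorem}

\begin{lemma}\label{accessible}
Let $\cC$ underlie an accessible model category $\cM$. Then $\cC$ has small objects. For every set $B$ of objects there is a set $A$ such that the cofibre of every $A$-colocal equivalence is $B$-trivial.
\end{lemma}

\begin{proof}
Let $R$ be an accessible fibrant replacement functor, and let $b^\bullet$ be a cosimplicial resolution of an object $b$. The functor $H_b(X)=\cM(b^\bullet,RX)$ to simplicial sets computes $\map(b,X)$ \cite[Ch.~17]{Hi}. It preserves strict $\lambda$-filtered colimits for all large $\lambda$.

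Let $I$ be a $\lambda$-directed poset. Every diagram $I\to\cC$ comes from a strict diagram in $\cM$ \cite[Theorem~7.9.8]{Ci}. The projective model structure on $\cM^I$ exists \cite{HKRS,GKR}, so we may take that diagram projectively cofibrant. Its strict colimit is then its colimit in $\cC$. The functor $H_b$ preserves this colimit, and filtered colimits of simplicial sets are homotopy colimits. Since directed posets suffice to test compactness \cite[5.3.1.18]{HTT}, the object $b$ is $\lambda$-compact.

The factorizations give an accessible functor from arrows of $\cM$ to $\cM$ that computes cofibres. Let $\Phi_b$ be its composite with $H_b$. Choose $\lambda$ so that $\cM$ is locally $\lambda$-presentable and $\Phi_b$ preserves $\lambda$-filtered colimits for all $b\in B$. Let $A$ be a set of representatives of the $\lambda$-presentable objects of $\cM$.

Let a map $f\colon X\to Y$ of $\cM$ represent an $A$-colocal equivalence. It is a strict $\lambda$-filtered colimit of arrows $f_i\colon X_i\to Y_i$ between members of $A$ \cite[Ch.~1]{AR}. Both $\map(X_i,-)$ and $\map(Y_i,-)$ invert $f$, so the square $f_i\to f$ has a diagonal filler in $\cC$. It therefore factors in $\cC^\to$ through $\id_{Y_i}$, whose cofibre is terminal. Hence $\Phi_b(f_i)\to\Phi_b(f)$ factors through a point in the homotopy category.

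It follows that $\Phi_b(f)$ is nonempty. The inclusion of any finite subcomplex of $\Phi_b(f)$ lifts to some $\Phi_b(f_i)$, so it is null. Thus $\Phi_b(f)$ is weakly contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Proposition~\ref{cw}, condition (1) says that some set $A$ detects equivalences. Given such a set, the maps $\emptyset\to a$ with $a\in A$ generate the trivial localization. An arrow $f$ is local with respect to the square $(\emptyset\to a)\to\id_a$ exactly when $\map(a,f)$ is an equivalence, so these squares generate the target localization. Thus (1) implies (2) and (3).

Suppose that a set $S$ of squares generates the target localization, and let $A$ be the set of their vertices. Let $f\colon X\to Y$ be an $A$-colocal equivalence. Then $f\to\id_Y$ is inverted by $\map(g,-)$ for every arrow $g$ between members of $A$. By Remark~\ref{basic} the arrow $f$ is $S$-local, so it is an equivalence. Thus (2) implies (1).

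Suppose that a set $S$ generates the trivial localization, and let $B$ consist of the sources and targets of its maps. Every $B$-trivial object is $S$-local, hence terminal. We find a set that detects equivalences in each of the three cases.

If $\cC$ has a class of orbits, choose a set $A$ of orbits for which the members of $B$ are $A$-colocal. By Theorem~\ref{generic}(1) no orbit is $A$-generic, so $A$ detects equivalences.

If $\cC$ is stable, the fibre of a $B$-colocal equivalence is $B$-trivial, hence zero. So $B$ detects equivalences.

In the accessible case, take $A$ as in Lemma~\ref{accessible}. Every $A$-colocal equivalence has a terminal cofibre, and its diagonal is again an $A$-colocal equivalence. So $A$ detects equivalences.

The assertions under \Vopenka's principle follow from \cite{CC}, since $\cC^\to$ is presentable whenever $\cC$ is.
\end{proof}

The additional hypothesis cannot simply be omitted, even for ordinary categories, which are model categories with the isomorphisms as weak equivalences.

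\begin{theorem}\label{counter}
There is a complete and cocomplete category $\cE$ that has small objects and is not locally presentable, but whose trivial localization is generated by one map. Under \Vopenka's principle, every localization of $\cE$ is generated by a set.
\end{theorem}

We first define $\cE$. All posets below are well founded, and all maps between them, or from them to the ordinals, are strictly increasing. The rank function $\rho$ of a poset $X$ is its least map to the ordinals. A \emph{chain} of length $\alpha>0$ is a map $c\colon\alpha\to X$. Every map $g$ from $X$ to the ordinals satisfies $gc(\gamma)\geq\gamma$. Put
\[
E(g)=\{\text{chains } c\mid gc(\gamma)=\gamma\text{ for all }\gamma\}.
\]
Then $g\leq g'$ implies $E(g')\subset E(g)$.

An object of $\cE$ is a poset $X$ with a set of chains, called \emph{tight}, which is a union of sets of the form $E(g)$. A morphism is a map $f$ such that $c$ is tight whenever $fc$ is tight. We adjoin one further object $\ast$, which is terminal and maps only to itself.

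Call $g$ \emph{admissible} if all chains of $E(g)$ are tight. The map $\rho+1$ is admissible, and so is any map above an admissible one. A map $f$ is a morphism if and only if $gf$ is admissible for every admissible $g$.

Let $[\theta]$ be the ordinal $\theta$ with the tight chains $E(\id)$. The morphisms $X\to[\theta]$ are the admissible maps with values in $\theta$. The morphisms $[\theta]\to X$ are all the chains of length $\theta$.

\begin{lemma}\label{Esmall}
The category $\cE$ is complete and cocomplete, and it has small objects.
\end{lemma}

\begin{proof}
To form a limit, discard the terms equal to $\ast$; if none remains, the limit is $\ast$. Otherwise take the limit of the underlying sets, with $x<y$ when this holds in every coordinate. Declare a chain tight when one of its projections is tight.

To form a colimit, take the colimit $X$ of the underlying sets with the transitive relation generated by their orders. If some term is $\ast$, or if this relation is not well founded, then the only cocone has vertex $\ast$. Otherwise let the tight chains be the union of the sets $E(g)$, over all $g$ whose restriction to every term is admissible. In both constructions the universal property follows from the descriptions of morphisms above.

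Let $X$ be the colimit of a $\lambda$-directed diagram $(X_i)$, with $\lambda$ regular and uncountable. A descending sequence in $X$ would lift to some $X_i$. So $X=\ast$ only if the terms are eventually $\ast$, and it follows that $\ast$ is small. We may now assume that no term is $\ast$. Denote images in $X$ by a bar.

We claim that \emph{if a chain $c$ in $X_i$ of length less than $\lambda$ stays tight in all later terms, then $\bar c$ is tight}. Induction on $\gamma<\lambda$ shows that an element of rank at least $\gamma$ in $X$ has rank at least $\gamma$ in all sufficiently late terms. Hence $\rho\bar c(\gamma)=\gamma$ for all $\gamma$.

Let $V$ be the set of $x\in X$ for which there is a finite sequence
\[
x=x_0<x_1<\dots<x_n=\bar c(\rho(x)+n),\qquad n\geq0 .
\]
Put $h=\rho$ on $V$ and $h=\rho+1$ elsewhere. If $x<y\in V$ and $\rho(y)=\rho(x)+1$, then $x\in V$; so $h$ is strictly increasing. As $\bar c\in E(h)$, it suffices to show that $h$ is admissible on each $X_k$.

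Let $d$ be a chain in $X_k$ with $\bar d\in E(h)$. Each $\bar d(\gamma)$ has rank $\gamma$ and lies in $V$. In particular $d$ is no longer than $c$. The finite sequences joining the elements $\bar d(\gamma)$ to $\bar c$ are fewer than $\lambda$ in number, so they all exist in one later term $X_l$. There $c$ lies in $E(g)$ for some admissible $g$. The sequences give $gd(\gamma)+n\leq\gamma+n$, so $d\in E(g)$. Thus $d$ is tight in $X_l$, and hence in $X_k$. This proves the claim.

Now let $Y\neq\ast$ and take $\lambda>2^{|Y|+\aleph_0}$. A morphism $Y\to X$ lifts to a map of posets $Y\to X_i$, and any two lifts agree in a later term. By the claim, each chain of $Y$ that is not tight has an image that is not tight in all sufficiently late terms. There are fewer than $\lambda$ chains in $Y$, so the lift eventually becomes a morphism. Hence $Y$ is $\lambda$-compact.
\end{proof}

\begin{lemma}\label{Ebounded}
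If $f\colon Y\to Y'$ is not an isomorphism of $\cE$, then the tight chains of $f$-local objects have bounded length.
\end{lemma}

\begin{proof}
Suppose not. Initial segments of tight chains are tight. So for every $\theta>0$ there are an $f$-local object $X$, a morphism $c\colon[\theta]\to X$, and an admissible map $h$ on $X$ with $hc=\id$.

Note that $Y\neq\ast$. Given an admissible $g\colon Y\to[\theta]$, write $cg=ef$ with $e\colon Y'\to X$. Then $Y'\neq\ast$ and $g=(he)f$. If $g_1,g_2\colon Y'\to[\theta]$ satisfy $g_1f=g_2f$, then $cg_1=cg_2$, so $g_1=g_2$. Thus composition with $f$ is a bijection between the admissible maps on $Y'$ and those on $Y$.

Let $g$ be admissible on $Y'$. The ordinal product $2\cdot g$ is admissible, and remains so if we add $1$ to its value at a single point. Hence $f$ is surjective.

Next let $y\not\leq z$ in $Y$, and take an admissible $g\colon Y\to[\theta]$. The map equal to $\theta+g$ on $\{x\mid x\geq y\}$ and to $g$ elsewhere is admissible, and is larger at $y$ than at $z$. It factors through $f$, so $f(y)\not\leq f(z)$.

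Therefore $f$ is an isomorphism of posets under which the admissible maps correspond. It is then an isomorphism of $\cE$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The map $\emptyset\to\ast$ generates the trivial localization.

Given a set $A$ of objects, choose an infinite cardinal $\theta$ larger than their cardinalities. Define $g$ on $\theta+1$ by $g(\gamma)=\gamma$ for $\gamma<\theta$ and $g(\theta)=\theta+1$. The identity map $[\theta+1]\to(\theta+1,E(g))$ is a morphism, but not an isomorphism. The two objects have the same tight chains of length less than $\theta$, so this map is an $A$-colocal equivalence. Thus no set detects equivalences, and $\cE$ is not locally presentable.

Now let $L$ be a localization other than the identity. Some unit $f\colon Y\to LY$ is not an isomorphism, and all $L$-local objects are $f$-local. By Lemma~\ref{Ebounded}, the tight chains of $f$-local objects are shorter than some infinite cardinal $\lambda$. Let $A$ consist of $Y$, $LY$, $\ast$, and all objects whose underlying poset is an ordinal less than $\lambda$.

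Let $u\colon X\to X'$ be an $A$-colocal equivalence with $X$ or $X'$ being $L$-local. We show that $u$ is an isomorphism. Both objects are $f$-local by Remark~\ref{basic}. Since $\ast\in A$, we may assume that neither is $\ast$. Since $[1],[2]\in A$, the map $u$ is an isomorphism of posets.

Let $c\colon\alpha\to X$ be tight, so that $\alpha<\lambda$. Make $\alpha$ into an object $Z\in A$ by declaring a chain $d$ tight when $ucd$ is tight. The morphism $uc\colon Z\to X'$ lifts along $u$, so $c\colon Z\to X$ is a morphism. As $c$ is tight, the identity chain of $Z$ is tight, which means that $uc$ is tight. Hence $u$ is an isomorphism.

So $L$ satisfies condition (1) of Proposition~\ref{criterion}, which applies by Lemma~\ref{Esmall}. Under \Vopenka's principle, $L$ is generated by a set.
\end{proof}

\end{document}
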